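\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\forces}{\Vdash}
\newcommand{\re}{\restriction}
\newcommand{\SDHL}{\mathrm{SDHL}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\HLtc}{\mathrm{HL}^{tc}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Cone}{Cone}

\title[Full Trees and the Halpern-L\"auchli Theorem]
{Full Trees, Small Forcing, and the Halpern-L\"auchli Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dobrinen and Hathaway that forcings of size less than an inaccessible $\kappa$ preserve the somewhere dense and strong tree forms of the Halpern-L\"auchli Theorem at $\kappa$. Their trees of names are replaced by a single full tree from the ground model. The same device gives their theorem on ${<}\kappa$-closed forcings, with weak compactness in place of measurability. We also show that their corresponding claim for the tail cone form is incorrect: that form fails after every nontrivial forcing of size less than $\kappa$.
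\end{abstract}

\maketitle

\section{Introduction}

The theorem of Halpern and L\"auchli \cite{HL66} finds large monochromatic sets for finite colorings of a product of finitely many finitely branching trees of height $\omega$. Its study at uncountable heights began with Shelah \cite{Shelah91}, whose work was extended by D\v{z}amonja, Larson and Mitchell \cite{DLM09}. Dobrinen and Hathaway \cite{DH17} considered a somewhere dense form, $\SDHL$, and a strong tree form, $\HL$, for several trees of height $\kappa$, and proved them consistent at a measurable cardinal. Zhang \cite{Zhang19} did the same for a stronger tail cone form, $\HLtc$. These statements are not theorems of ZFC: Dobrinen and Shelah \cite{DS22} showed that in $L$, the statement $\HL$ for two trees fails at each inaccessible which is not weakly compact.

The main result of Dobrinen and Hathaway in \cite{DH20} concerns an inaccessible $\kappa$ and a forcing $\bP$ of size less than $\kappa$. If $\SDHL$, or equivalently $\HL$, holds at $\kappa$ for $\sigma\cdot|\bP|$ colors, then $\bP$ forces it to hold for $\sigma$ colors \cite[Theorem 4.1]{DH20}. The obstacle is that $\bP$ adds new trees. It is overcome there by the Derived Tree Theorem, which arranges equivalence classes of names for nodes into a tree in the ground model. One then has to count nice names to bound the levels, and to construct names witnessing that the derived tree is closed, is perfect, and has enough successors.

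We prove the same theorem without using names for trees or for their nodes. A tree which branches widely enough can be mapped into any given tree, level by level, so that successors go onto successors. The width required is a function from $\kappa$ to $\kappa$, and so it is bounded by a function in the ground model. Thus any coloring pulls back to a tree from the ground model. The last step, in which a tuple is colored by a condition together with the color it forces, is taken from \cite{DH20}. Reduction to full trees is itself a familiar idea at height $\omega$; see for instance \cite[Section 10]{Moore19}.

Section \ref{sec.def} fixes the definitions, and Section \ref{sec.full} constructs the maps. Section \ref{sec.small} proves the preservation theorem. The entire argument consists of Lemma \ref{lem.full} and the two paragraphs proving Theorem \ref{thm.small}. To keep the result for $\HL$ self-contained, we also derive the known equivalence of $\SDHL$ and $\HL$ from the same lemma.

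Theorem 4.2 of \cite{DH20} asserts that small forcings preserve $\HLtc$ as well. We do not reprove that assertion, because it is false whenever its hypothesis holds and the forcing is nontrivial. This is shown in Section \ref{sec.tc}, where we also locate the gap. Section \ref{sec.refl} uses full trees to recover the preservation theorem of \cite{DH20} for ${<}\kappa$-closed forcings, and Section \ref{sec.open} lists two questions.

\section{Basic Definitions}\label{sec.def}

Our terminology follows \cite{DH17} and \cite{DH20}. Throughout, $\kappa$ is a strongly inaccessible cardinal, $1\le d<\omega$, and $0<\sigma<\kappa$. We use the standard fact that $\kappa$ remains inaccessible after a forcing of size less than $\kappa$.

We write $s\sqsubseteq t$, and say that $t$ \emph{extends} $s$, when the sequence $s$ is an initial segment of $t$, possibly equal to $t$. A \emph{tree} is a nonempty set $T\subseteq{}^{<\kappa}\kappa$ containing all initial segments of its members. Its \emph{level} $T(\alpha)$ consists of its nodes of length $\alpha$, and $\Cone(t)$ is the set of extensions of $t$. The \emph{successors} of $t\in T(\alpha)$ are the members of $T(\alpha+1)\cap\Cone(t)$.

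\begin{definition}
A \emph{regular $\kappa$-tree} is a tree whose levels have size less than $\kappa$, whose maximal branches all have length $\kappa$, and which is \emph{perfect}: each node has two incomparable extensions in the tree.
\end{definition}

The condition on branches gives the following for every $\eta<\kappa$.
\begin{itemize}
\item[$(*)$] Any chain in $T$ of nodes of length at most $\eta$ has an upper bound in $T(\eta)$.
\end{itemize}

\begin{definition}
Let $\langle T_i:i<d\rangle$ be regular $\kappa$-trees. A \emph{level tuple} on level $\alpha$ is a member of $\prod_{i<d}T_i(\alpha)$, and $\bigotimes_{i<d}T_i$ is the set of all level tuples. A \emph{level matrix} is a sequence $\langle X_i:i<d\rangle$ such that, for some $\beta$, we have $X_i\subseteq T_i(\beta)$ for all $i$. It is \emph{monochromatic} for a coloring $c$ if $c$ is constant on $\prod_{i<d}X_i$.

Let $\vec t$ be a level tuple on level $\alpha$, and let $\alpha\le\eta<\kappa$. The matrix is \emph{$\eta$-$\vec t$-dense} if for each $i$, every member of $T_i(\eta)\cap\Cone(t_i)$ has an extension in $X_i$. It is \emph{somewhere dense} if it is $(\alpha+1)$-$\vec t$-dense for some $\alpha$ and some $\vec t$ on level $\alpha$.
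\end{definition}

When we speak of tuples or matrices in a single tree $U$, we refer to the sequence of $d$ copies of $U$.

\begin{definition}
$\SDHL(d,\sigma,\kappa)$ says that for all regular $\kappa$-trees $\langle T_i:i<d\rangle$, every $c:\bigotimes_{i<d}T_i\to\sigma$ has a monochromatic somewhere dense level matrix.
\end{definition}

\begin{definition}
Let $T$ be a regular $\kappa$-tree and let $A\subseteq\kappa$ be unbounded. A \emph{strong subtree of $T$ with splitting levels $A$} is a tree $T'\subseteq T$, all of whose maximal branches have length $\kappa$, such that a node of $T'(\alpha)$ keeps all of its successors from $T$ if $\alpha\in A$, and exactly one of them if $\alpha\notin A$.
\end{definition}

\begin{definition}
$\HL(d,\sigma,\kappa)$ says that for all regular $\kappa$-trees $\langle T_i:i<d\rangle$ and every $c:\bigotimes_{i<d}T_i\to\sigma$, there are strong subtrees $T_i'\subseteq T_i$ with common splitting levels $A$ such that $c$ is constant on $\bigcup_{\alpha\in A}\prod_{i<d}T'_i(\alpha)$.
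\end{definition}

\begin{definition}\label{def.tc}
$\HLtc(d,{<}\kappa,\kappa)$ says the following. Let $\langle T_i:i<d\rangle$ be regular $\kappa$-trees, and for each $\zeta<\kappa$ let $c_\zeta$ color $\bigotimes_{i<d}T_i$ with fewer than $\kappa$ colors. Then there are strong subtrees $T_i'\subseteq T_i$ with common splitting levels $\{\alpha_\zeta:\zeta<\kappa\}$, listed in increasing order, such that
\[
c_\zeta(\vec t\,)=c_\zeta\langle t_i\re\alpha_\zeta:i<d\rangle
\]
whenever $\zeta\le\xi<\kappa$ and $\vec t\in\prod_{i<d}T_i'(\alpha_\xi)$.
\end{definition}

In Zhang's formulation, $c_\zeta$ is decided on level $\alpha_{\zeta+1}$. Thinning the subtrees so that they split only on the levels $\alpha_{\zeta+1}$ shows that this makes no difference.

\begin{remark}
In \cite{DH20}, strong subtrees are also required to be perfect. This is automatic when every node of $T$ splits. It cannot be demanded for arbitrary regular trees, since $\HL(1,2,\kappa)$ would then fail outright: take a tree with at most one splitting node on each level, and color nodes by whether they split. One could instead keep the requirement and admit only trees in which every node splits. Our theorems hold under that reading too, since their proofs apply Halpern-L\"auchli hypotheses only to such trees.
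\end{remark}

\section{Full Trees}\label{sec.full}

This section contains the one lemma needed for the preservation theorems. It involves no forcing.

\begin{definition}
For $g:\kappa\to\kappa\setminus 2$, the \emph{full tree} of width $g$ is
\[
U_g=\{u\in{}^{<\kappa}\kappa: u(\xi)<g(\xi)\text{ for all }\xi\in\Dom(u)\}.
\]
\end{definition}

Since $\kappa$ is inaccessible, $U_g$ is a regular $\kappa$-tree. Given maps $\pi_i$ on $U_g$ for $i<d$, we write $\pi(\vec u)$ for $\langle\pi_i(u_i):i<d\rangle$. Only the case $\eta_\alpha=\alpha$ of the lemma is used in Theorem \ref{thm.small}.

\begin{lemma}\label{lem.full}
Let $\langle T_i:i<d\rangle$ be regular $\kappa$-trees, let $\langle\eta_\alpha:\alpha<\kappa\rangle$ be strictly increasing in $\kappa$, and let $g:\kappa\to\kappa\setminus2$ satisfy $g(\alpha)\ge|T_i(\eta_{\alpha+1})|$ for all $i$ and $\alpha$. Then there are maps $\pi_i:U_g\to T_i$, sending level $\alpha$ into level $\eta_\alpha$, with the following property. If $\vec u$ is on level $\alpha$ and $\langle Y_i:i<d\rangle$ is an $(\alpha+1)$-$\vec u$-dense level matrix in $U_g$, then its image $\langle\pi_i[Y_i]:i<d\rangle$ is an $\eta_{\alpha+1}$-$\pi(\vec u)$-dense level matrix.

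In particular, if $\eta_\alpha=\alpha$ for all $\alpha$, then the image of a somewhere dense level matrix is somewhere dense.
\end{lemma}

\begin{proof}
We define an order preserving $\pi_i$ by recursion on levels. If the length $\alpha$ of $u$ is zero or a limit, use $(*)$ to choose $\pi_i(u)\in T_i(\eta_\alpha)$ extending $\pi_i(u\re\xi)$ for all $\xi<\alpha$. Once $\pi_i(u)$ is defined for a node $u$ of any length $\alpha$, map the successors of $u$ \emph{onto} $T_i(\eta_{\alpha+1})\cap\Cone(\pi_i(u))$. This is possible because that set is nonempty and has size at most $g(\alpha)$.

Now each member of $T_i(\eta_{\alpha+1})\cap\Cone(\pi_i(u_i))$ is $\pi_i(v)$ for some successor $v$ of $u_i$. Some $y\in Y_i$ extends $v$, and then $\pi_i(y)$ extends $\pi_i(v)$.
\end{proof}

\section{Small Forcings Preserve SDHL and HL}\label{sec.small}

The following is Theorem 4.1 of \cite{DH20}, with the same number of colors.

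\begin{theorem}\label{thm.small}
Let $\kappa$ be strongly inaccessible and let $\bP$ be a forcing with $|\bP|<\kappa$. If $\SDHL(d,\sigma\cdot|\bP|,\kappa)$ holds, then $\bP$ forces $\SDHL(d,\sigma,\kappa)$. Hence $\bP$ preserves the statement $(\forall\sigma<\kappa)\,\SDHL(d,\sigma,\kappa)$.
\end{theorem}

\begin{proof}
Let $G$ be $\bP$-generic over $V$. In $V[G]$, fix regular $\kappa$-trees $T_i$ and a coloring $c:\bigotimes_{i<d}T_i\to\sigma$. Let $\dot f$ name the function $\alpha\mapsto\max_{i<d}|T_i(\alpha+1)|$. For each $\alpha$, at most $|\bP|$ ordinals below $\kappa$ are forced by some condition to equal $\dot f(\alpha)$. So this function is bounded everywhere by some $g:\kappa\to\kappa\setminus2$ in $V$. Apply Lemma \ref{lem.full} in $V[G]$, with $\eta_\alpha=\alpha$, to get maps $\pi_i:U_g\to T_i$. Let $U=U_g\cap V$, which is the full tree of width $g$ as computed in $V$, and let $b(\vec u)=c(\pi(\vec u))$ for level tuples $\vec u$ in $U$. A node of $U$ has the same successors in $U$ as in $U_g$. It therefore suffices to find a $b$-monochromatic somewhere dense level matrix in $U$, since its image will be $c$-monochromatic and somewhere dense.

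Let $\dot b$ name $b$, and let $p_0\in G$ force that $\dot b$ maps the level tuples of $\check U$ into $\sigma$. Work in $V$, and let $p\le p_0$. Color each level tuple $\vec u$ in $U$ by a pair $(\gamma,q)\in\sigma\times\bP$ such that $q\le p$ and $q\forces\dot b(\vec u)=\gamma$. By $\SDHL(d,\sigma\cdot|\bP|,\kappa)$, some somewhere dense level matrix in $U$ receives a single pair $(\gamma,q)$. Then $q$ forces that this matrix is $\dot b$-monochromatic. So the conditions forcing that there is such a matrix are dense below $p_0$, and $G$ contains one of them.
\end{proof}

The passage to $\HL$ uses a known equivalence. It was proved in \cite{DH17}, following the argument for height $\omega$ in \cite{Todorcevic10}, and Zhang observed that it needs only inaccessibility. We include that proof, phrased using Lemma \ref{lem.full}.

\begin{proposition}\label{prop.equiv}
$\SDHL(d,\sigma,\kappa)$ and $\HL(d,\sigma,\kappa)$ are equivalent.
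\end{proposition}

\begin{proof}
If strong subtrees $T_i'$ have common splitting levels $\alpha<\beta$, then $\langle T_i'(\beta):i<d\rangle$ is $(\alpha+1)$-$\vec t$-dense for any $\vec t\in\prod_{i<d}T_i'(\alpha)$. So $\HL$ implies $\SDHL$.

Assume $\SDHL(d,\sigma,\kappa)$, and fix trees $T_i$ and a coloring $c$. We claim that for some level tuple $\vec t$, there are monochromatic $\eta$-$\vec t$-dense level matrices for unboundedly many $\eta<\kappa$. Suppose not. There are fewer than $\kappa$ tuples on each level, so we can choose a strictly increasing sequence $\langle\eta_\alpha:\alpha<\kappa\rangle$ such that no $\vec t$ on level $\eta_\alpha$ has a monochromatic $\eta_{\alpha+1}$-$\vec t$-dense level matrix. Take $g$ and $\pi_i$ as in Lemma \ref{lem.full} for this sequence, and apply $\SDHL$ to $c\circ\pi$. The image of the resulting matrix contradicts the choice of the sequence.

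Fix such a $\vec t$, say on level $\delta_0$. As $\sigma<\kappa$, a single color $\gamma$ works for unboundedly many $\eta$. By $(*)$, it then works for all $\eta\ge\delta_0$.

We build the trees $T_i'$ in stages, starting with the initial segments of $t_i$. Suppose that they are defined through level $\delta_\zeta$. Take a $\delta_\zeta$-$\vec t$-dense level matrix $\langle X_i:i<d\rangle$ of color $\gamma$, and let $\alpha_\zeta\ge\delta_\zeta$ be its level. For each node of $T_i'(\delta_\zeta)$, choose one extension in $X_i$, and put it into $T_i'$ along with its initial segments and all of its successors in $T_i$. This defines $T_i'$ through level $\delta_{\zeta+1}=\alpha_\zeta+1$. For limit $\zeta$, let $\delta_\zeta=\sup_{\xi<\zeta}\delta_\xi$, and let $T_i'(\delta_\zeta)$ consist of all sequences of length $\delta_\zeta$ whose proper initial segments are in $T_i'$. These belong to $T_i$ by $(*)$. The $T_i'$ are strong subtrees with splitting levels $\{\alpha_\zeta:\zeta<\kappa\}$, and $c$ has value $\gamma$ on each $\prod_{i<d}T_i'(\alpha_\zeta)$.
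\end{proof}

Using the proposition in $V$ and again in the extension, we obtain the strong tree form of Theorem \ref{thm.small}.

\begin{corollary}
If $|\bP|<\kappa$ and $\HL(d,\sigma\cdot|\bP|,\kappa)$ holds, then $\bP$ forces $\HL(d,\sigma,\kappa)$.
\end{corollary}

\section{Small Forcings Destroy the Tail Cone Version}\label{sec.tc}

In this section we show that $\HLtc$ behaves in the opposite way. We color each node of the binary tree by a name for it. Tail cone homogeneity makes the chosen names cohere, and this produces a closed, perfect family of ground model sequences. The next lemma says that no such family exists. (Colorings defined from the forcing relation were used to refute other partition relations by Hajnal and Komj\'ath \cite{HK97}.)

The lemma is a variant of Hamkins's Key Lemma \cite{Hamkins98,Hamkins01}, and the coding argument in its proof is his. For related results, see Groszek and Slaman \cite{GS98}, L\"ucke, Motto Ros and Schlicht \cite[Section 6]{LMS15}, and Hayut and M\"uller \cite[Proposition 12]{HM19}.

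\begin{lemma}\label{lem.code}
Let $|\bP|<\kappa$ and let $G$ be $\bP$-generic over $V$. Suppose that $Q\in V[G]$ is a nonempty set of sequences, that $Q\subseteq V$, and that in $V[G]$:
\begin{enumerate}
\item[(a)] each member of $Q$ has two incomparable extensions in $Q$;
\item[(b)] each chain in $Q$ of size less than $\kappa$ has an upper bound in $Q$.
\end{enumerate}
Then $G\in V$.
\end{lemma}

\begin{proof}
Let $\dot Q$ name $Q$, and let $Q_p=\{x:p\forces\check x\in\dot Q\}$. Each $Q_p$ is in $V$, and $Q=\bigcup_{p\in G}Q_p$. There are $p\in G$ and $x^*\in Q$ such that every extension of $x^*$ in $Q$ has an extension in $Q_p$. Otherwise, treating the members of $G$ one at a time and using (b), we would reach an $x\in Q$ with no extension in $Q_p$ for any $p\in G$, although $x$ itself lies in one of these sets. For such $p$ and $x^*$, the set $D=\{x\in Q_p:x\sqsupseteq x^*\}$ is nonempty, belongs to $V$, and satisfies (a) and (b) in $V[G]$.

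In $V$, fix a well-ordering of $D$, an enumeration $\langle p_\xi:\xi<\theta\rangle$ of $\bP$ with $\theta<\kappa$, and maps $e_0,e_1:D\to D$ such that $e_0(x)$ and $e_1(x)$ are incomparable extensions of $x$. In $V[G]$, let $r(\xi)=1$ if $p_\xi\in G$ and $r(\xi)=0$ otherwise. Using (b), recursively define $x_\xi$ for $\xi\le\theta$ to be the least member of $D$ which extends $e_{r(\nu)}(x_\nu)$ for all $\nu<\xi$.

For $\xi<\theta$, the value $r(\xi)$ is the unique $k<2$ with $e_k(x_\xi)\sqsubseteq x_\theta$. Since $x_\theta\in V$, the same recursion can be carried out in $V$, reading $r(\xi)$ from $x_\theta$ at each step. Thus $r\in V$, and so $G\in V$.
\end{proof}

\begin{theorem}\label{thm.tc}
Let $\kappa$ be strongly inaccessible, let $|\bP|<\kappa$, and let $G\notin V$ be $\bP$-generic over $V$. Then $\HLtc(d,{<}\kappa,\kappa)$ fails in $V[G]$ for every $1\le d<\omega$.
\end{theorem}

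\begin{proof}
A coloring may ignore all coordinates but the first, so we can assume $d=1$. Work in $V[G]$, and let $T={}^{<\kappa}2$. For each $t\in T$, choose a name $\dot t\in V$ for $t$, and let $N(t)$ be the sequence of the same length as $t$ given by
\[
N(t)(\zeta)=\{p\in\bP:p\forces\dot t(\zeta)=1\}.
\]
Each $N(t)$ belongs to $V$, and
\begin{equation}\label{eq.decode}
t(\zeta)=1\iff N(t)(\zeta)\cap G\ne\emptyset.
\end{equation}
Let $c_\zeta(t)=N(t)(\zeta)$ if $\zeta\in\Dom(t)$, and $c_\zeta(t)=\emptyset$ otherwise. Each $c_\zeta$ takes at most $2^{|\bP|}<\kappa$ values.

Suppose that $T'$ and $\langle\alpha_\zeta:\zeta<\kappa\rangle$ satisfy Definition \ref{def.tc} for these colorings. Let $C$ be the club of those $\delta<\kappa$ such that $\alpha_\zeta<\delta$ for all $\zeta<\delta$, and put
\begin{align*}
R&=\{t\re\delta:\delta\in C,\ t\in T'(\alpha_\delta)\},\\
Q&=\{N(t)\re\delta:\delta\in C,\ t\in T'(\alpha_\delta)\}.
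\end{align*}
We claim that for $\delta\le\varepsilon$ in $C$, $s\in T'(\alpha_\delta)$ and $t\in T'(\alpha_\varepsilon)$,
\begin{equation}\label{eq.iso}
s\re\delta\sqsubseteq t\re\varepsilon\iff N(s)\re\delta\sqsubseteq N(t)\re\varepsilon.
\end{equation}
The implication from right to left follows from (\ref{eq.decode}). For the other one, let $\zeta<\delta$. Then $\alpha_\zeta<\delta$, so $s\re\alpha_\zeta=t\re\alpha_\zeta$, and therefore
\[
N(s)(\zeta)=c_\zeta(s)=c_\zeta(s\re\alpha_\zeta)=c_\zeta(t\re\alpha_\zeta)=c_\zeta(t)=N(t)(\zeta).
\]

By (\ref{eq.iso}), the orders $(R,\sqsubseteq)$ and $(Q,\sqsubseteq)$ are isomorphic. Now $R=\bigcup_{\delta\in C}T'(\delta)$ satisfies (a) and (b) of Lemma \ref{lem.code}, because $T'$ is a strong subtree of ${}^{<\kappa}2$ and $C$ is unbounded. Hence $Q$ satisfies them too. Since $Q\subseteq V$, the lemma gives $G\in V$, a contradiction.
\end{proof}

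\begin{remark}
Zhang \cite[Theorem 3.1]{Zhang19} proved that $\HLtc(d,{<}\kappa,\kappa)$ holds if $\kappa$ is measurable after adding $\lambda$ Cohen subsets of $\kappa$, where $\lambda\to(\kappa)^{2d}_{2^\kappa}$. Adding one Cohen real to such a model therefore gives a counterexample to \cite[Theorem 4.2]{DH20}.

The gap lies in the comment which closes Section 3 of \cite{DH20}, according to which the values of the names in a strong subtree of the derived tree form a strong subtree in $V[G]$. Two names with the same value may be continued differently on a non-splitting level. More seriously, $V[G]$ contains new chains, and these need not have upper bounds among the values. The proof of \cite[Theorem 4.1]{DH20} transfers only a single level matrix and is not affected.
\end{remark}

\section{Reflection}\label{sec.refl}

Full trees also shorten the proof of the other preservation theorem of Dobrinen and Hathaway, \cite[Theorem 5.3]{DH20}, in which $\kappa$ is assumed to be measurable. We follow their reflection argument, using $\Pi^1_1$-indescribability in place of an ultrapower.

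\begin{theorem}
Let $\kappa$ be weakly compact and assume $\SDHL(d,\sigma,\kappa)$. Let $\bP$ be a forcing which adds no bounded subsets of $\kappa$ and preserves stationary subsets of $\kappa$, for example a ${<}\kappa$-closed forcing. Then $\bP$ forces $\SDHL(d,\sigma,\kappa)$.
\end{theorem}

\begin{proof}
The statement $\SDHL(d,\sigma,\kappa)$ is $\Pi^1_1$ over $V_\kappa$: trees and colorings are subsets of $V_\kappa$, regularity of a tree is first order over $V_\kappa$, and level matrices are elements of $V_\kappa$. So the set $S$ of inaccessible $\lambda\in(\sigma,\kappa)$ satisfying $\SDHL(d,\sigma,\lambda)$ is stationary.

Work in a generic extension by $\bP$. There $V_\kappa$ is unchanged, so the members of $S$ retain both properties, and $S$ is still stationary. In particular $\kappa$ is still inaccessible, since a singular cardinal has a closed unbounded subset with no inaccessible members. Given trees $T_i$ and a coloring $c$, take $g$ and $\pi_i$ as in Lemma \ref{lem.full} with $\eta_\alpha=\alpha$, and choose $\lambda\in S$ closed under $g$. The nodes of $U_g$ of length less than $\lambda$ form the regular $\lambda$-tree $U_{g\re\lambda}$. By $\SDHL(d,\sigma,\lambda)$, it contains a somewhere dense level matrix which is monochromatic for $c\circ\pi$. The image of this matrix is as required.
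\end{proof}

\section{Open Problems}\label{sec.open}

Let $\mathbb{Q}_\kappa$ be the $\kappa$-saturated dense linear order of size $\kappa$. Zhang \cite{Zhang19} derived from $\HLtc(d,{<}\kappa,\kappa)$ that every coloring of $\mathbb{Q}_\kappa^{d+1}$ with fewer than $\kappa$ colors takes at most $(d+1)!$ values on some product of copies of $\mathbb{Q}_\kappa$. In \cite[Remark 4.3]{DH20}, this relation is transferred to small forcing extensions by way of $\HLtc$. Theorem \ref{thm.tc} rules out that argument, but we have neither proved nor refuted its conclusion.

\begin{question}
If $\HLtc(d,{<}\kappa,\kappa)$ holds, does this polarized partition relation hold after adding a Cohen real?
\end{question}

The first paragraph of the proof of Theorem \ref{thm.small} works for any $\kappa$-c.c.\ forcing which keeps $\kappa$ inaccessible. The size of $\bP$ matters only when conditions are used as colors.

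\begin{question}
For $\sigma\ge2$, can the hypothesis of Theorem \ref{thm.small} be weakened to $\SDHL(d,\sigma,\kappa)$?
\end{question}

\end{document}
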